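\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tuple}[1]{{\bm{#1}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\tri}{\triangleleft}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\IdPol}{IdPol}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Two Invariants for Multisorted Boolean Clones]{Two Invariants Classify Multisorted Boolean Clones Determined by Binary Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

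\begin{abstract}
Barto and Kapytka classified the multisorted Boolean clones determined by binary relations up to minion homomorphisms. We give a short, self-contained proof of their theorem. We attach to each such clone a finite digraph with an involution and show, by one application of the majority operation, that two numbers read from the digraph decide whether a minion homomorphism exists. The equivalence classes, their ordering, and their minion cores follow. The method also shows that minions determined by pairs of binary relations have no further cores.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The clones on a two-element set have been known since the work of Post~\cite{Post}, but no comparable list is in sight for larger sets. The task becomes more manageable when clones are compared by \emph{minion homomorphisms}, maps that need only respect arities and the identification, permutation, and addition of variables. This comparison was introduced by Barto, Opr\v{s}al, and Pinsker~\cite{BOP}, who showed that on finite sets it corresponds to primitive positive constructions. The resulting poset was determined for Boolean clones by Bodirsky and Vucaj~\cite{BV} and for their products by Ol\v{s}\'ak~\cite{Olsak}.

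Barto and Kapytka~\cite{BK}, see also~\cite{Kapytka}, settled the case of multisorted Boolean clones determined by unary and binary relations. They proved that the poset is the one in Figure~\ref{fig:order} and found a minion core in each class. They also obtained the same poset from clones on finite sets determined by binary relations with at most two-element projections. Their proof, the only one we know of, first brings the description of a clone into a reduced form. It then divides the reduced forms into seven cases and constructs homomorphisms to and from the appropriate core. Finally, an analysis of identities for $5$-ary symmetric operations separates the listed minions and shows that they are cores.

We prove the whole theorem from a single criterion. The binary operations of each minion involved form a digraph with an involution, and minion homomorphisms are the same as homomorphisms of these digraphs. We read two numbers from the digraph. The \emph{length} $\ell$ is the distance between the two projections, and the \emph{symmetry} $s\in\{0,1,2\}$ records how close a vertex can be to its image under the involution. The criterion (Theorem~\ref{thm:criterion}) is
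\[
\mM\le\mN \quad\text{if, and only if,}\quad \ell(\mM)\ge\ell(\mN)\ \text{ and }\ s(\mM)\le s(\mN).
\]
The first inequality gives a map that respects the projections, the second gives a map that respects the involution, and a majority vote combines them into a homomorphism. No normal form is needed, the collapse and all separations are obtained at once, and the core property is read from the digraphs.

Several ingredients are borrowed. The list of cores, the relation $\tri$, the use of descriptions, and the fact that homomorphisms are determined by their binary parts come from~\cite{BK}. The digraph is an instance of the free structures of \cite[Section~7]{BOP} and \cite[Section~4]{BBKO}, and its walks encode the identities of Hagemann and Mitschke~\cite{HM}. A remark in \cite[Section~4.4]{BK} suggests such ternary identities for the separations. The chain rank in~\cite{BK} is a precursor of the length, and the expression $(g\vee f)\wedge f^d$ used there is a special case of a majority vote. Lemma~\ref{lem:zero} adapts a standard argument for 2-SAT~\cite{EIS,APT}. Our contribution is the criterion and its proof. We use no result from these papers without proving it.

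Sections~\ref{sec:prelim} and~\ref{sec:cores} fix the terminology and recall the passage to idempotent clones. The classification is proved in Section~\ref{sec:classif} and transferred to relations with small projections in Section~\ref{sec:small}. Section~\ref{sec:conclusion} answers a question from~\cite{BK}.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccccc}
 & & \mB_\infty & \to & \cdots & \to & \mB_2 & \to & \mA_2 & \to & \mB_1 & \to & \mA_1 & \to & \mT\\
 & & \uparrow & & & & \uparrow & & \uparrow & & \uparrow & & \uparrow & & \\
\mD_\infty & \to & \mC_\infty & \to & \cdots & \to & \mC_3 & \to & \mD_2 & \to & \mC_2 & \to & \mD_1 & & \\[6pt]
\ell=\infty & & \infty & & \cdots & & 4 & & 3 & & 2 & & 1 & & 0
\end{array}
\]
\caption{The minion cores and their lengths. The order is generated by the arrows, which point from smaller to larger minions.}
\label{fig:order}
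\end{figure}

\section{Clones and minions}\label{sec:prelim}

We write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and we view $n$-tuples as functions on $[n]$. A \emph{multisorted set} is a tuple $\tuple A=(A_1,\dots,A_k)$ of finite nonempty sets, its \emph{sorts}. It is \emph{Boolean} if every sort is $\{0,1\}$. An $n$-ary \emph{operation} on $\tuple A$, where $n\in\mathbb N$, is a tuple $\tuple f=(f_1,\dots,f_k)$ of functions $f_i\colon A_i^n\to A_i$. Operations are composed sort by sort. The \emph{diagonal} of $\tuple f$ is the unary operation $\tuple f(x,\dots,x)$, and $\tuple f$ is \emph{idempotent} if its diagonal is the identity.

A binary relation of \emph{type} $(i,j)$ is a set $R\subseteq A_i\times A_j$. An operation $\tuple f$ \emph{preserves} $R$ if $(f_i(\tuple a),f_j(\tuple b))\in R$ whenever $(a_1,b_1),\dots,(a_n,b_n)\in R$. Unary relations are treated in the same way, and \emph{all relations in this paper are unary or binary}. The operations preserving every relation in a set $\Gamma$ form the clone $\Pol(\Gamma)$. Its idempotent members form the clone $\IdPol(\Gamma)$, which is also determined by relations: add all singleton unary relations to $\Gamma$.

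For $\alpha\colon[n]\to[m]$, the \emph{minor} $\tuple f^{(\alpha)}$ is given by $f_i^{(\alpha)}(\tuple a)=f_i(\tuple a\circ\alpha)$. Taking minors does not change the diagonal. By a \emph{minion} we mean a nonempty set of operations closed under minors.

\begin{definition}
A \emph{minion homomorphism} $\xi\colon\mM\to\mN$ is an arity-preserving map such that $\xi(\tuple f^{(\alpha)})=\xi(\tuple f)^{(\alpha)}$ for all $\tuple f$ and $\alpha$. We write $\mM\le\mN$ if there is one, and call the minions \emph{equivalent}, $\mM\sim\mN$, if $\mM\le\mN\le\mM$.
\end{definition}

The minion with exactly one operation of each arity is denoted by $\mT$.

\section{Cores}\label{sec:cores}

A minion is a \emph{minion core} if all its endomorphisms are invertible~\cite{BK}. We also need the usual reduction to idempotent cores, see~\cite{BOP}, and include its proof for multisorted sets.

\begin{lemma}\label{lem:idempotent}
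For every set $\Gamma$ of relations on $\tuple A$ there are nonempty sets $B_i\subseteq A_i$ such that $\Pol(\Gamma)\sim\IdPol(\Delta)$, where $\Delta$ consists of the restrictions of the relations in $\Gamma$ to $\tuple B=(B_1,\dots,B_k)$.
\end{lemma}

\begin{proof}
Take a unary $\tuple e\in\Pol(\Gamma)$ whose images $B_i=e_i(A_i)$ have the least total size. Passing to a power, we may assume $\tuple e\circ\tuple e=\tuple e$. Then the restriction of $R\in\Gamma$ to $\tuple B$ is $\tuple e(R)$.

For $\tuple f\in\Pol(\Gamma)$, the restriction $\tuple g$ of $\tuple e\circ\tuple f$ to $\tuple B$ preserves $\Delta$. Its diagonal $\tuple u$ permutes each $B_i$, since otherwise $\tuple u\circ\tuple e$ would have smaller images than $\tuple e$. Thus $\tuple u^{-1}$ is a power of $\tuple u$, and $\tuple f\mapsto\tuple u^{-1}\circ\tuple g$ is a minion homomorphism to $\IdPol(\Delta)$. In the other direction, send $\tuple g\in\IdPol(\Delta)$ to $\tuple g(\tuple e(x_1),\dots,\tuple e(x_n))$.
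\end{proof}

\section{Boolean multisorted clones}\label{sec:classif}

We first encode the clones and the proposed cores by descriptions, and then the descriptions by digraphs. The criterion is proved in Section~\ref{subsec:homo}. After that, it only remains to draw the digraphs of the proposed cores.

\subsection{Boolean operations}

Tuples in $\{0,1\}^n$ are ordered coordinatewise, and $\overline{\tuple a}$ is the coordinatewise negation of $\tuple a$. Let $f,g\colon\{0,1\}^n\to\{0,1\}$. The \emph{dual} of $f$ is $f^d(\tuple a)=1-f(\overline{\tuple a})$. We write $f\le g$ for the pointwise order, and $f\tri g$ if $f(\tuple a)\le g(\tuple b)$ whenever $\tuple a\le\tuple b$. Note that $f\tri g$ implies $f\le g$, and that taking duals reverses both relations.

\begin{definition}[\cite{BK}]\label{def:list}
The \emph{listed minions} are $\mT$ and the following ones, where $k\in\mathbb N$. Each consists of all tuples of idempotent Boolean operations of a common arity that satisfy the given constraints.
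\begin{align*}
\mA_k&:\ h_1\tri\dots\tri h_k\le h_k^d
 & \mB_\infty&:\ h\tri h\tri h^d\\
\mB_k&:\ h_1\tri\dots\tri h_k\tri h_k^d
 & \mC_\infty&:\ h_1\tri h_1\tri h_2=h_2^d\\
\mC_{k+1}&:\ h_1\tri\dots\tri h_k\tri h_k^d,\quad h_k\le h_{k+1}=h_{k+1}^d
 & \mD_\infty&:\ h\tri h=h^d\\
\mD_k&:\ h_1\tri\dots\tri h_k=h_k^d
\end{align*}
\end{definition}

\subsection{Descriptions}

We allow $\le$ in descriptions, so that they cover the listed minions as well as the clones.

\begin{definition}
A \emph{description} is a finite set $P$ of \emph{literals} with an involution $p\mapsto p^d$, a quasiorder $\le$, and a relation $\tri$ contained in $\le$, such that the involution reverses both relations. The minion $\mM(P)$ consists of all tuples $(h_p)_{p\in P}$ of idempotent Boolean operations of a common arity such that
\[
h_{p^d}=h_p^d,\qquad p\le q\ \Rightarrow\ h_p\le h_q,\qquad p\tri q\ \Rightarrow\ h_p\tri h_q.
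\]
We set $\mM(\emptyset)=\mT$.
\end{definition}

Any system of constraints $u\le v$, $u=v$, $u\tri v$ between symbols $h_1,\dots,h_k,h_1^d,\dots,h_k^d$ yields a description. The symbols are the literals, with $h_i$ and $h_i^d$ merged if $h_i=h_i^d$ is one of the constraints. We count an equality as two inequalities, add the dual of each constraint, and let $\le$ be the quasiorder generated by all the constraints. Only consequences have been added, so $\mM(P)$ is isomorphic to the minion of idempotent solutions $(h_1,\dots,h_k)$ of the system. We identify the two.

\begin{lemma}\label{lem:description}
If $\Gamma$ is a set of relations on a Boolean multisorted set, then $\Pol(\Gamma)\sim\mM(P)$ for some description $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:idempotent}, we may consider $\IdPol(\Delta)$ on sorts of size at most two. There, idempotent operations preserve all unary relations and all products of two unary relations. Discard these relations, and then the one-element sorts, which no longer occur in any relation.

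Every remaining relation arises from $=$ or $\le$ on $\{0,1\}$ by negating some coordinates. An operation $\tuple h$ preserves $=$ of type $(i,j)$ exactly when $h_i=h_j$, and it preserves $\le$ of type $(i,j)$ exactly when $h_i\tri h_j$. Negating a coordinate replaces the corresponding operation by its dual. So the relations amount to a system of constraints.
\end{proof}

\subsection{Digraphs}

\begin{definition}
The vertices of the digraph $G(P)$ are the upward closed subsets of $(P,\le)$. There is an edge $U\to V$ if $p\in U$ and $p\tri q$ imply $q\in V$. We put
\[
\bot=\emptyset,\qquad \top=P,\qquad U^*=\{p\in P\mid p^d\notin U\}.
\]
A \emph{homomorphism} $G(P)\to G(Q)$ is a map of vertices that preserves edges, commutes with $*$, and sends $\bot$ to $\bot$.
\end{definition}

Let $\maj(U,V,W)$ be the set of literals lying in at least two of $U,V,W$. The following properties are immediate from the definitions.
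\begin{itemize}
\item If $U\subseteq V$, then $U\to V$. In particular, every vertex has a loop.
\item The map $*$ is an involution of the vertices that exchanges $\bot$ and $\top$, and $U\to V$ implies $V^*\to U^*$.
\item The majority of three vertices is a vertex, and $\maj(U,V,W)^*=\maj(U^*,V^*,W^*)$. If $U\to U'$, $V\to V'$, and $W\to W'$, then $\maj(U,V,W)\to\maj(U',V',W')$.
\end{itemize}

Encode a tuple $(h_p)_{p\in P}$ by the function $F(\tuple a)=\{p\mid h_p(\tuple a)=1\}$. This encoding respects minors. It turns $\mM(P)$ into the set of all functions $F\colon\{0,1\}^n\to G(P)$ with
\begin{equation}\label{eq:F}
F(0,\dots,0)=\bot,\qquad F(\overline{\tuple a})=F(\tuple a)^*,\qquad \tuple a\le\tuple b\ \Rightarrow\ F(\tuple a)\to F(\tuple b).
\end{equation}
Indeed, the $\le$-constraints say that the values of $F$ are upward closed. The second condition expresses $h_{p^d}=h_p^d$, the first two together give idempotency, and the third expresses the $\tri$-constraints.

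\begin{lemma}\label{lem:digraph}
The minion homomorphisms $\mM(P)\to\mM(Q)$ are exactly the maps $F\mapsto\varphi\circ F$, where $\varphi\colon G(P)\to G(Q)$ is a homomorphism.
\end{lemma}

\begin{proof}
Composition with a homomorphism preserves \eqref{eq:F} and commutes with minors. Conversely, let $\xi$ be a minion homomorphism. By \eqref{eq:F}, each vertex $U$ determines a unique binary $F_U\in\mM(P)$ with $F_U(1,0)=U$. Define $\varphi(U)=\xi(F_U)(1,0)$. Given an $n$-ary $F$ and $\tuple a\in\{0,1\}^n$, choose $\alpha\colon[n]\to[2]$ with $\tuple a=(1,0)\circ\alpha$. Then $F^{(\alpha)}=F_{F(\tuple a)}$, so
\[
\xi(F)(\tuple a)=\xi(F^{(\alpha)})(1,0)=\varphi(F(\tuple a)).
\]
Thus $\xi(F)=\varphi\circ F$. Since $\varphi\circ F_U$ satisfies \eqref{eq:F}, we get $\varphi(\bot)=\bot$ and $\varphi(U^*)=\varphi(U)^*$.

For an edge $U\to V$, define a ternary $F$ by
\[
\begin{array}{c|cccccccc}
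\tuple a & 000&010&100&110&001&011&101&111\\ \hline
F(\tuple a)&\bot&\bot&U&V&V^*&U^*&\top&\top
\end{array}
\]
Apart from loops, edges from $\bot$, and edges to $\top$, condition \eqref{eq:F} only requires the edges $U\to V$ and $V^*\to U^*$. So $F\in\mM(P)$, and \eqref{eq:F} for $\varphi\circ F$ at $100\le110$ gives $\varphi(U)\to\varphi(V)$.
\end{proof}

\subsection{Minion homomorphisms}\label{subsec:homo}

For a vertex $U$, let $\delta(U)$ be the least number of edges in a directed walk from $\top$ to $U$, or $\infty$ if there is no such walk. We write $U\leftrightarrow V$ if $U\to V$ and $V\to U$.

\begin{definition}
The \emph{length} of $P$ is $\ell(P)=\delta(\bot)$. The \emph{symmetry} of $P$ is
\[
s(P)=\begin{cases}
2&\text{if $U=U^*$ for some vertex $U$,}\\
1&\text{if there is no such vertex, but $U\leftrightarrow U^*$ for some vertex $U$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

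Symmetry $0$ is always witnessed by a single literal.

\begin{lemma}\label{lem:zero}
If $s(P)=0$, then there is a literal $q$ such that, for all vertices $U$ and $V$,
\begin{itemize}
\item $q$ lies in exactly one of $U$ and $U^*$, and
\item $q\in U$ and $U\to V$ imply $q\in V$.
\end{itemize}
In particular, $\ell(P)=\infty$.
\end{lemma}

\begin{proof}
Let $W$ be a maximal vertex that contains no literal together with its dual, that is, $W\subseteq W^*$. The set $Z=W^*\setminus W$ consists of the literals $z$ with $z,z^d\notin W$, so it is closed under duals.

We claim that $z\le z^d$ for every $z\in Z$. By maximality, $W\cup\{y\mid y\ge z\}$ contains some $y$ and $y^d$. They are not both in $W$, so we may assume $z\le y$. Then $y^d\le z^d$, whence $y^d\notin W$. Therefore $z\le y^d\le z^d$.

Since $W\to W^*$ and $s(P)=0$, there is no edge $W^*\to W$. So there are literals $p\tri q$ with $p\in W^*$ and $q\notin W$. As $p\le q$, both lie in $Z$, and the claim gives
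\[
q\le q^d\le p^d\le p\le q.
\]
Hence every vertex contains all or none of these literals. For $q$ and $q^d$ this is the first item. The second item follows from $p\tri q$, and it shows that no walk leads from $\top$ to $\bot$.
\end{proof}

The next theorem is the main step of the proof.

\begin{theorem}\label{thm:criterion}
For descriptions $P$ and $Q$, we have $\mM(P)\le\mM(Q)$ if, and only if, $\ell(P)\ge\ell(Q)$ and $s(P)\le s(Q)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:digraph}, we are asking for a homomorphism $G(P)\to G(Q)$. Such a map preserves walks from $\top$ to $\bot$ and the properties $U=U^*$ and $U\leftrightarrow U^*$, so the inequalities are necessary. Assume now that they hold. We construct two edge-preserving maps $\lambda,\sigma\colon G(P)\to G(Q)$ and then combine them.

\emph{A map that respects $\bot$ and $\top$.} Put
\[
\lambda(U)=\bigcap\,\{V\in G(Q)\mid \delta(V)\le\delta(U)\}.
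\]
Then $\lambda(\top)=\top$, and $\lambda(\bot)=\bot$ because $\ell(Q)\le\ell(P)$. Let $U\to U'$. If $\delta(U)=\infty$, then $\lambda(U)=\bot\to\lambda(U')$. Otherwise, let $p\in\lambda(U)$ and $p\tri q$. Every $V'\in G(Q)$ with $\delta(V')\le\delta(U')\le\delta(U)+1$ has an edge $V\to V'$ from some $V$ with $\delta(V)\le\delta(U)$. Here $p\in V$, so $q\in V'$. Hence $q\in\lambda(U')$, and $\lambda$ preserves edges.

\emph{A map that commutes with $*$.} If $s(P)=2$, let $\sigma$ be constant, with a value $W=W^*$. If $s(P)=1$, choose $W\leftrightarrow W^*$ in $G(Q)$. The vertices of $G(P)$ split into two-element sets $\{U,U^*\}$, and $\sigma$ sends one member of each to $W$ and the other to $W^*$. If $s(P)=0$, take $q$ from Lemma~\ref{lem:zero}, and put $\sigma(U)=\top$ if $q\in U$ and $\sigma(U)=\bot$ otherwise. In each case $\sigma$ preserves edges and commutes with $*$.

\emph{The majority vote.} Define
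\[
\varphi(U)=\maj\bigl(\lambda(U),\ \lambda(U^*)^*,\ \sigma(U)\bigr).
\]
All three arguments preserve edges, the second because $*$ is applied twice, so $\varphi$ preserves edges. For $U=\bot$ the first two arguments are $\bot$, so $\varphi(\bot)=\bot$. Finally,
\[
\varphi(U)^*=\maj\bigl(\lambda(U)^*,\ \lambda(U^*),\ \sigma(U^*)\bigr)=\varphi(U^*).\qedhere
\]
\end{proof}

\subsection{The listed minions}

In the description of each listed minion, the literals form a chain $q_1>q_2>\dots>q_N$, and the involution turns this chain upside down. Write $i$ for the vertex $\{q_1,\dots,q_i\}$, where $0\le i\le N$. Then $\bot=0$, $\top=N$, and $i^*=N-i$.

All edges $i\to j$ with $i\le j$ are present. A constraint $q_a\tri q_b$ excludes exactly the edges $i\to j$ with $i\ge a$ and $j<b$. This gives the descending edges in Table~\ref{tab:list}, and the last two columns are read from them.

\begin{table}[ht]
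\centering
\begin{tabular}{lcllcc}
\toprule
minion & $N$ & pairs $(a,b)$ with $q_a\tri q_b$ & descending edges & $\ell$ & $s$\\
\midrule
$\mT$ & $0$ & none & none & $0$ & $2$\\
$\mA_k$ & $2k$ & $(b+1,b)$ for $b\ne k$ & all $i\to i-1$;\ \ $k+1\to k-1$ & $2k-1$ & $2$\\
$\mB_k$ & $2k$ & all $(b+1,b)$ & all $i\to i-1$ & $2k$ & $2$\\
$\mB_\infty$ & $2$ & $(1,1),(2,1),(2,2)$ & none & $\infty$ & $2$\\
\addlinespace
$\mD_k$ & $2k-1$ & all $(b+1,b)$ & all $i\to i-1$ & $2k-1$ & $1$\\
$\mC_{k+1}$ & $2k+1$ & $(b+1,b)$ for $b\ne k,k+1$; & all $i\to i-1$; & $2k$ & $1$\\
 & & $(k+2,k)$ & $k+1\to k-1$,\ \ $k+2\to k$ & & \\
$\mC_\infty$ & $3$ & $(1,1),(2,1),(3,2),(3,3)$ & $2\to1$ & $\infty$ & $1$\\
\addlinespace
$\mD_\infty$ & $1$ & $(1,1)$ & none & $\infty$ & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The digraphs and invariants of the listed minions.}
\label{tab:list}
\end{table}

\begin{lemma}\label{lem:cores}
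Every listed minion is a minion core.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:digraph}, it suffices to show that every endomorphism $\varphi$ of the digraph is onto, since then some positive power of $\varphi$ is the identity. The map $\varphi$ fixes $\bot$ and $\top$, which settles $\mD_\infty$.

In the other cases, call the one or two vertices closest to $N/2$ the \emph{middle} vertices. For even $N$, the middle vertex is the only one with $U=U^*$. For odd $N$, the middle vertices are the only ones with $U\leftrightarrow U^*$, and $*$ exchanges them. Either way, $\varphi$ permutes the middle vertices.

If $\ell=\infty$, the only other vertices are $\bot$ and $\top$. If $\ell<\infty$, the descending edges jump over middle vertices only. So every other vertex lies on every walk from $\top$ to $\bot$, in particular on the $\varphi$-image of such a walk.
\end{proof}

\subsection{Summary}

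The classification now follows by comparing invariants.

\begin{theorem}[Barto and Kapytka]\label{thm:main}
For every set $\Gamma$ of unary and binary relations on a Boolean multisorted set, exactly one listed minion is equivalent to $\Pol(\Gamma)$. The listed minions are minion cores, their order is the one in Figure~\ref{fig:order}, and each of them is equivalent to some such $\Pol(\Gamma)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:description}, $\Pol(\Gamma)\sim\mM(P)$ for some $P$. If $\ell(P)=0$, then $P=\emptyset$ and $s(P)=2$. If $s(P)=0$, then $\ell(P)=\infty$ by Lemma~\ref{lem:zero}. Every pair $(\ell,s)$ compatible with these two restrictions occurs exactly once in Table~\ref{tab:list}. So Theorem~\ref{thm:criterion} gives the first statement. It also gives the order, since the upper row of Figure~\ref{fig:order} has $s=2$, the lower row has $s=1$, and $\mD_\infty$ has $s=0$. The core property is Lemma~\ref{lem:cores}.

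It remains to realize the listed minions. The clone $\Pol(\emptyset)$ contains constant operations and is therefore equivalent to $\mT$. As in the proof of Lemma~\ref{lem:description}, each constraint with $=$ or $\tri$ expresses the preservation of a binary relation. A system without $\le$ thus defines a clone $\IdPol(\Gamma)$, which has the required form. This covers all remaining minions except $\mA_k$ and $\mC_{k+1}$, for which we give systems without $\le$ that have the same invariants.

For $\mA_k$, take $h_1\tri\dots\tri h_{2k-1}$. The literals form two disjoint chains, and an edge can remove from a vertex just its least literal in each chain. So $\ell=2k-1$. Either chain is a vertex fixed by $*$, so $s=2$.

For $\mC_{k+1}$, add to the system for $\mB_k$ a new symbol $g$ whose only constraint is $g=g^d$. The length remains $2k$. No vertex is fixed by $*$, since $g$ lies in exactly one of $U$ and $U^*$. The former middle vertex $U$ satisfies $U\leftrightarrow U\cup\{g\}=U^*$, so $s=1$.
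\end{proof}

\section{Relations with small projections}\label{sec:small}

A relation has \emph{small projections} if its projection to each coordinate has at most two elements. The second form of the classification in~\cite{BK} concerns such relations on a single finite set. As in \cite[Section~5]{BK}, we use two-element subsets as sorts.

\begin{lemma}\label{lem:translation}
Let $\Psi$ be a set of relations with small projections on $C=[m]$, where $m\ge2$. Take all two-element subsets of $C$ as sorts, and obtain $\Gamma$ from $\Psi$ by assigning to each coordinate of each relation a sort that contains the corresponding projection. Then $\IdPol(\Psi)\sim\IdPol(\Gamma)$.
\end{lemma}

\begin{proof}
For each sort $S$, fix a map $\rho_S\colon C\to S$ that is the identity on $S$. Then $f\mapsto(\rho_S\circ f|_{S^n})_S$ is a minion homomorphism $\IdPol(\Psi)\to\IdPol(\Gamma)$.

Conversely, let $\tuple g\in\IdPol(\Gamma)$ be $n$-ary and let $\tuple c\in C^n$. For distinct $a,b\in C$, let $w_{ab}$ be the value of $g_{\{a,b\}}$ on the tuple obtained from $\tuple c$ by changing every entry other than $a$ to $b$. Call $a$ \emph{active} if $w_{ab}=a$ for some $b$. Define
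\[
f(\tuple c)=\begin{cases}
a&\text{if $a$ is the only active element,}\\
w_{ab}&\text{if $a<b$ are the only active elements,}\\
1&\text{otherwise.}
\end{cases}
\]
The pairs $(\tuple g^{(\alpha)},\tuple c)$ and $(\tuple g,\tuple c\circ\alpha)$ produce the same values $w_{ab}$, so $\tuple g\mapsto f$ preserves minors.

Suppose that $\tuple c\in\{a,b\}^n$. Then $w_{ab}=w_{ba}=g_{\{a,b\}}(\tuple c)$, so this element is active. By idempotency, no element outside $\{a,b\}$ is active. Hence $f(\tuple c)=g_{\{a,b\}}(\tuple c)$. Thus $f$ extends every component of $\tuple g$, and so $f\in\IdPol(\Psi)$.
\end{proof}

\begin{theorem}[Barto and Kapytka]\label{thm:small}
For every set $\Psi$ of unary and binary relations with small projections on a finite set, exactly one listed minion is equivalent to $\Pol(\Psi)$, and every listed minion occurs.
\end{theorem}

\begin{proof}
Restriction keeps projections small, so Lemma~\ref{lem:idempotent} allows us to consider $\IdPol(\Psi)$ instead. On a one-element set this clone is $\mT$. Otherwise, apply Lemma~\ref{lem:translation} and Theorem~\ref{thm:main}.

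In the proof of Theorem~\ref{thm:main}, each listed minion other than $\mT$ was realized as a Boolean multisorted clone $\IdPol(\Gamma)$. Make its sorts disjoint and regard $\Gamma$ as a set $\Psi$ of relations on their union. By Lemma~\ref{lem:translation}, $\IdPol(\Psi)$ is equivalent to $\IdPol(\Gamma)$ enlarged by sorts that occur in no relation. The components on these sorts can be deleted, or filled with copies of the first component. Hence $\IdPol(\Psi)\sim\IdPol(\Gamma)$, and it remains to add the singleton relations to $\Psi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:criterion} applies to minions that are not clones, and this has a further consequence. An operation \emph{preserves a pair} $(R,S)$ of relations of the same type if, applied to tuples from $R$, it always returns a tuple from $S$. Barto and Kapytka ask in \cite[Section~6]{BK} whether Boolean multisorted minions determined by such pairs have any cores besides the listed ones. They do not.

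\begin{theorem}
Every Boolean multisorted minion $\mM$ determined by pairs of unary or binary relations is equivalent to a listed minion.
\end{theorem}

\begin{proof}
The minion $\mM$ is the disjoint union of the finitely many subminions $\mM_{\tuple e}$ of operations with a given diagonal $\tuple e\in\mM$. Fix $\tuple e$, and let $J$ be the set of those $i$ for which $e_i$ is a permutation. The other $e_i$ are constant.

Let $\mN$ be the minion of idempotent operations on the sorts in $J$ that preserve $(R,\tuple e^{-1}(S))$ for each given pair $(R,S)$ whose type lies within $J$. The map $\tuple f\mapsto(e_i^{-1}\circ f_i)_{i\in J}$ shows that $\mM_{\tuple e}\le\mN$. Conversely, given $\tuple g\in\mN$, put $f_i=e_i\circ g_i$ for $i\in J$, and let $f_i$ be constant with the value of $e_i$ for $i\notin J$. A pair with a coordinate outside $J$ is preserved by $\tuple f$, because $\tuple f$ maps tuples from $R$ into $\tuple e(R)\subseteq S$. So $\mM_{\tuple e}\sim\mN$.

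Each pair $(R,S')$ defining $\mN$ satisfies $R\subseteq S'$. It is preserved by all idempotent operations if $R$ is unary, if $R$ is a product, or if $S'$ is full. Otherwise, up to negating coordinates, it is $(=,=)$, $(=,\le)$, or $(\le,\le)$, which give constraints with $=$, $\le$, and $\tri$, respectively. Thus $\mM_{\tuple e}\sim\mM(P_{\tuple e})$ for a description $P_{\tuple e}$.

Since $F_U$ is commutative exactly when $U=U^*$, we have $s(P_{\tuple e})=2$ exactly when $\mM_{\tuple e}$ contains a commutative binary operation. The Boolean majority operation preserves all unary and binary relations, so $\mM$ is closed under pointwise majority. If $\tuple f\in\mM$ is commutative, then $\maj(\tuple e(x),\tuple e(y),\tuple f(x,y))$ is therefore a commutative member of $\mM_{\tuple e}$. Hence either all $P_{\tuple e}$ have symmetry $2$ or none has. By Theorem~\ref{thm:criterion} and Table~\ref{tab:list}, the $\mM_{\tuple e}$ are equivalent to listed minions from a single row of Figure~\ref{fig:order}. They all map to the largest among them, which is then equivalent to $\mM$.
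\end{proof}

The restriction to binary relations is used in two ways. It lets a digraph carry all the constraints, and it makes the majority vote available. A classification for relations of higher arity would need a substitute for both.

\begin{thebibliography}{10}

\bibitem{APT}
B.~Aspvall, M.~F. Plass, and R.~E. Tarjan,
\emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas},
Inform. Process. Lett. \textbf{8} (1979), 121--123.

\bibitem{BBKO}
L.~Barto, J.~Bul\'{\i}n, A.~Krokhin, and J.~Opr\v{s}al,
\emph{Algebraic approach to promise constraint satisfaction},
J. ACM \textbf{68} (2021), Article 28. arXiv:1811.00970.

\bibitem{BK}
L.~Barto and M.~Kapytka,
\emph{Multisorted Boolean clones determined by binary relations up to minion homomorphisms},
arXiv:2407.16513 (2024).

\bibitem{BOP}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker,
\emph{The wonderland of reflections},
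Israel J. Math. \textbf{223} (2018), 363--398. arXiv:1510.04521.

\bibitem{BV}
M.~Bodirsky and A.~Vucaj,
\emph{Two-element structures modulo primitive positive constructability},
Algebra Universalis \textbf{81} (2020). arXiv:1905.12333.

\bibitem{EIS}
S.~Even, A.~Itai, and A.~Shamir,
\emph{On the complexity of timetable and multicommodity flow problems},
SIAM J. Comput. \textbf{5} (1976), 691--703.

\bibitem{HM}
J.~Hagemann and A.~Mitschke,
\emph{On $n$-permutable congruences},
Algebra Universalis \textbf{3} (1973), 8--12.

\bibitem{Kapytka}
M.~Kapytka,
\emph{Minion cores of clones},
Master's thesis, Charles University, 2023.

\bibitem{Olsak}
R.~Ol\v{s}\'ak,
\emph{Products of Boolean clones up to minion homomorphisms},
arXiv:2610.12484 (2026).

\bibitem{Post}
E.~L. Post,
\emph{The two-valued iterative systems of mathematical logic},
Annals of Mathematics Studies 5, Princeton University Press, 1941.

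\end{thebibliography}

\end{document}
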